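\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Unconditional instability of multi-pulses]{Unconditional instability of multi-pulse solitary waves in fourth-order nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parker and Aceves showed that well-separated multi-pulses of the cubic nonlinear Schr\"odinger equation with quartic and quadratic dispersion are spectrally unstable, under spectral and slope hypotheses on the primary pulse. We remove all of these hypotheses. For every frequency at which the tails oscillate, for either sign of the quadratic dispersion, and for a class of increasing nonlinearities, a real solitary wave with $n$ pulses separated by long gaps has at least $n-1$ positive eigenvalues and is orbitally unstable. The pulses may be distinct or degenerate, and the required gap length does not depend on $n$. We also bound the growth rate from below. These results follow from an explicit, non-asymptotic instability criterion evaluated at zeros of the profile. For the cubic equation we construct infinitely many double pulses throughout this parameter range, without assuming transversality.
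\end{abstract}

\maketitle

\section{Introduction}

The observation of pure-quartic solitons in a photonic crystal waveguide \cite{Blanco} renewed interest in the nonlinear Schr\"odinger (NLS) equation with fourth-order dispersion \cite{Tam}. Its solitary waves can have oscillating tails, which allow several of them to lock together into a multi-pulse. Buryak and Akhmediev \cite{BA} studied such bound states and their stability. Bandara et al.\ \cite{BGBK} computed many families of them, symmetric and nonsymmetric, for both signs of the quadratic dispersion, and saw them break up in simulations.

The closest rigorous result is that of Parker and Aceves \cite[Theorem 3, Corollary 1]{PA}. Using Lin's method as in \cite{Sandstede}, they showed that an $n$-pulse made of widely spaced copies of $\pm\phi$, where $\phi$ is the primary pulse, has $n-1$ small positive eigenvalues. Their proof uses that the linearized operator $L_+$ at $\phi$ has a simple kernel. It also assumes that $\phi$ depends smoothly on the frequency, that $L_-$ is nonnegative with a simple kernel, and that two integrals of Vakhitov--Kolokolov type are positive. The assumptions on $L_-$ and on the integrals are checked numerically there for the pure-quartic soliton. Curran and Marangell \cite{CM} later treated arbitrary real solitary waves with the Maslov index. Assuming simple kernels and two nonvanishing integrals, they bound the number of positive eigenvalues from below in terms of the difference of the Morse indices of $L_+$ and $L_-$. In their approach that difference must still be computed for each wave.

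Here we bound the difference directly. The main result, Theorem \ref{th:main}, says that each long gap in a real solitary wave produces a positive eigenvalue. It assumes nothing about the pulses on either side of the gap. The gaps may have unrelated lengths, the constants do not depend on their number, and the nonlinearity need not be cubic.

The idea is to cut $\phi$ and $\phi'$ at a zero of $\phi$. This gives one interaction integral for $L_-$ and one for $L_+$, and the two are exactly equal. The equality is an exact counterpart of an asymptotic relation between tail pairings in \cite[Section 8.1]{PA}. Whatever the sign of the common value, one of the two truncated functions detects a negative direction of $L_+$ that $L_-$ does not have. We extract this direction by the quadratic inequality of Temple and Kato \cite{Kato}, applied to a Birman--Schwinger operator, which requires no information about kernels. An index inequality of Grillakis and Jones \cite{Grillakis,Jones} then gives real eigenvalues.

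Sections \ref{sec:back} and \ref{sec:setup} introduce the equation and the coordinates we use. Section \ref{sec:exist} constructs double pulses, and Section \ref{sec:spec} states the instability results. Section \ref{sec:concl} discusses their scope, and Section \ref{sec:proofs} proves them.

\section{Background}\label{sec:back}

The equation of \cite{PA} is
\[
iu_t+\frac{\beta_4}{24}u_{xxxx}-\frac{\beta_2}{2}u_{xx}+\gamma|u|^2u=0,\qquad \beta_4<0<\gamma .
\]
For $\omega>0$, the substitution $u=(\omega/\gamma)^{1/2}e^{i\omega t}\psi\big((24\omega/|\beta_4|)^{1/4}x,\omega t\big)$ gives the case $g(s)=s$ of
\begin{equation}\label{NLS}
i\psi_t=P\psi-g(|\psi|^2)\psi,\qquad P=\partial_x^4+2\sigma\partial_x^2+1,
\end{equation}
with $\sigma=\beta_2\sqrt{3/(2\omega|\beta_4|)}$. The multi-pulses of \cite{PA} are constructed for $\omega>3\beta_2^2/(2|\beta_4|)$, that is, for $|\sigma|<1$. Throughout the paper we assume that $|\sigma|<1$ and that
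\begin{equation}\label{G}
g\in C^\infty([0,\infty)),\quad g(0)=0,\quad g'>0\text{ on }(0,\infty),\quad g^{(k)}(0)\ne0\text{ for some }k .
\end{equation}
This includes the cubic, focusing cubic--quintic and saturable nonlinearities.

A \emph{solitary wave} is a nonzero real solution $\phi\in H^4(\R)$ of
\begin{equation}\label{ODE}
P\phi=N(\phi),\qquad N(s)=g(s^2)s .
\end{equation}
It is smooth, it decays exponentially together with its derivatives, and its zeros are isolated. We write $\Phi=(\phi,\phi',\phi'',\phi''')$. In the cubic case,
\[
\phi'\phi'''-\tfrac12(\phi'')^2+\sigma(\phi')^2+\tfrac12\phi^2-\tfrac14\phi^4=0 ,
\]
and evaluation at a maximum of $|\phi|$ gives $\|\phi\|_\infty\le\sqrt2$.

\section{Mathematical setup}\label{sec:setup}

Put
\[
a=\sqrt{\tfrac{1-\sigma}2},\qquad b=\sqrt{\tfrac{1+\sigma}2},\qquad \mu=a-ib,\qquad p_0=1-\sigma^2=4a^2b^2 .
\]
Then $|\mu|=1$, $\mu^4+2\sigma\mu^2+1=0$ and $P\ge p_0$. The inverse of $P$ is convolution with
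\[
G(x)=\frac1{4ab}\im\big(\bar\mu e^{-\mu|x|}\big).
\]

The linearization of \eqref{NLS} at a solitary wave $\phi$, in real and imaginary parts, is
\[
JL=\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix},\qquad L_\pm=P-V_\pm,\qquad V_-=g(\phi^2),\quad V_+=N'(\phi).
\]
We have $L_-\phi=L_+\phi'=0$. Define
\[
R=V_+-V_-=2\phi^2g'(\phi^2),\qquad W=\frac{V_-V_+}{R},\qquad L_\tau=L_--\tau R\quad(0\le\tau\le1),
\]
with $W=0$ at the zeros of $\phi$. In the cubic case $W=\frac32\phi^2$. If $\|\phi\|_\infty\le K$, then by \eqref{G} there is $c=c(g,K)\ge1$ with
\begin{equation}\label{comp}
V_-/c\le R\le cV_- .
\end{equation}
Regard $W$ as a function of the value of $\phi$, and let $w(r)$ be its supremum over $|\phi|\le r$. Since $W\le cV_+$, we have $w(r)\to0$ as $r\to0$.

The operators $L_\tau$ are self-adjoint on $H^4(\R)$, with essential spectrum in $[p_0,\infty)$. We write $n(\cdot)$ for the number of negative eigenvalues and $n_0(\cdot)$ for the number of nonpositive ones. Eigenvalues of $JL$ are counted with geometric multiplicity.

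Define complex coordinates $(A,B)$ on the phase space of \eqref{ODE} by the invertible real-linear relation
\begin{equation}\label{coords}
4ab\,\Phi=\im\big(\bar\mu(A+B),\ A-B,\ \mu(A+B),\ \mu^2(A-B)\big).
\end{equation}

\begin{lemma}\label{lem:AB}
Equation \eqref{ODE} is equivalent to
\begin{equation}\label{sys}
A'=\mu A-N(\phi),\qquad B'=-\mu B+N(\phi).
\end{equation}
On every orbit that tends to $0$ as $x\to-\infty$,
\begin{equation}\label{first}
\im(AB)=4ab\int_0^{\phi}N(s)\,ds .
\end{equation}
For a solitary wave,
\begin{equation}\label{ABint}
A(x)=\int_x^\infty e^{-\mu(y-x)}N(\phi(y))\,dy,\qquad B(x)=\int_{-\infty}^xe^{-\mu(x-y)}N(\phi(y))\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Suppose \eqref{sys} holds and $4ab\phi=\im(\bar\mu(A+B))$. Three differentiations give \eqref{coords}. A fourth gives \eqref{ODE}, since $\im\mu^2=-2ab$. The converse follows from uniqueness for the initial value problem. Next, $(AB)'=N(\phi)(A-B)$, whose imaginary part is $4abN(\phi)\phi'$. This gives \eqref{first}. Finally, \eqref{ABint} is the bounded solution of \eqref{sys}.
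\end{proof}

Fix $\eta_1>0$ with $g(\eta_1^2)\le ab\min(a,b)$. Then $g(\eta_1^2)<p_0$. Every solitary wave satisfies $p_0\|\phi\|_2^2\le\langle P\phi,\phi\rangle\le g(\|\phi\|_\infty^2)\|\phi\|_2^2$, and therefore
\begin{equation}\label{amp}
\|\phi\|_\infty>\eta_1 .
\end{equation}

\begin{lemma}\label{lem:cone}
Let $\phi$ be a nonzero solution of \eqref{ODE} on an interval where $|\phi|\le\eta\le\eta_1$, and put $\vartheta=g(\eta^2)/(4ab)$. On that interval:
\begin{enumerate}
\item[(i)] $|N(\phi)|\le\vartheta(|A|+|B|)$, and $\Delta=|A|^2-|B|^2$ satisfies $\Delta'>0$;
\item[(ii)] where $\Delta\ge0$, we have $a/2\le(\log|A|)'\le3a/2$ and $(\arg A)'\le-b/2$;
\item[(iii)] where $\Delta\le0$, we have $a/2\le-(\log|B|)'\le3a/2$ and $(\arg B)'\ge b/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on $N$ follows from \eqref{coords}. Since $\vartheta\le\min(a,b)/4$,
\[
\Delta'=2a(|A|^2+|B|^2)-2N\re(A+B)\ge(2a-4\vartheta)(|A|^2+|B|^2)>0 .
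\]
Where $\Delta\ge0$, we have $|A'/A-\mu|\le2\vartheta$. Where $\Delta\le0$, we have $|B'/B+\mu|\le2\vartheta$.
\end{proof}

\section{Existence of multi-pulse solitary waves}\label{sec:exist}

We describe multi-pulses by their shape, without reference to a primary pulse.

\begin{definition}
An \emph{$(\eta,\ell)$-gap} of a solitary wave $\phi$ is a bounded connected component of $\{x:|\phi(x)|<\eta\}$ of length at least $\ell$.
\end{definition}

For fixed $\eta\le\eta_1$ and $\ell$, the $n$-pulses of \cite[Theorem 2]{PA} have $n-1$ gaps once their spacing is large. That construction relies on a transverse primary homoclinic orbit. The next theorem shows that waves with long gaps exist for all $|\sigma|<1$, with no such assumption. It uses the classical spiralling argument for reversible saddle-foci \cite{Devaney,Harterich}. The idea of replacing transversality by non-coincidence of the invariant manifolds appears in work of Buffoni and S\'er\'e \cite{BS}.

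\begin{theorem}\label{th:exist}
Let $g(s)=s$, $|\sigma|<1$, $0<\eta\le\eta_1$ and $\ell>0$. Then there are infinitely many even solitary waves with an $(\eta,\ell)$-gap.
\end{theorem}

\begin{proof}
\emph{Step 1: ground states have nonzero integral.} A ground state is a solitary wave that minimizes $\langle Pu,u\rangle/\|u\|_4^2$ over real $u\in H^2\setminus\{0\}$, or equivalently one of least action. By the standard concentration-compactness argument, ground states exist and form a compact subset of $H^2$ modulo translations (see \cite{BCSN,LW} for this variational problem).

Let $\phi$ be a ground state, and let $\phi^\sharp$ have Fourier transform $|\hat\phi|$; this device is taken from \cite{LS}. The function $\phi^\sharp$ is real and has the same quadratic form as $\phi$. Also $\|\phi^\sharp\|_4\ge\|\phi\|_4$, because $\|u\|_4^2$ is a constant multiple of $\|\hat u*\hat u\|_2$. Hence equality holds and $\phi^\sharp$ solves \eqref{ODE}. At frequency zero, the equation says that $|\hat\phi(0)|$ is a positive multiple of $(|\hat\phi|*|\hat\phi|*|\hat\phi|)(0)$. This is positive, since $\hat\phi$ is analytic and so nonzero almost everywhere. Thus $\int\phi\neq0$.

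\emph{Step 2: an arc of orbits that miss the stable manifold.} Parametrize the nonzero orbits in the unstable manifold of $0$ smoothly by a circle, $\alpha\mapsto\Phi_\alpha$. Let $\cU=\{|A|,|B|\le r\}$ with $0<r<2ab\eta$, so that $|\phi|<\eta$ in $\cU$. Let $S$ be the closed set of points whose forward orbit stays in $\cU$. By Lemma \ref{lem:cone}, a nonzero orbit in $S$ has $\Delta<0$ and decays exponentially.

We claim that there are a time $T$ and an open arc $I$, with an endpoint $\alpha_0$, such that:
\begin{itemize}
\item for $\alpha\in\bar I$, the point $\Phi_\alpha(T)$ lies in the interior of $\cU$ and has $\Delta<0$;
\item $\Phi_{\alpha_0}(T)\in S$, while $\Phi_\alpha(T)\notin S$ for $\alpha\in I$.
\end{itemize}
Let $\alpha_*$ correspond to a ground state, and choose $T$ so that $\Phi_{\alpha_*}(x)$ is in the interior of $\cU$ for $x\ge T$. The first condition holds on a small closed arc around $\alpha_*$. If the relatively open subset of this arc on which $\Phi_\alpha(T)\notin S$ is nonempty, one of its components provides $I$. Otherwise the nearby $\phi_\alpha$ form a $C^1$ curve of solitary waves in $H^2$, with uniform exponential decay. The action is constant on a curve of critical points, so they are all ground states.

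Hence, if the claim fails, the set of $\alpha$ giving ground states is open. It is closed by compactness, so it is the whole circle. Then $\int\phi_\alpha$ is continuous and never zero. It also takes both signs, because $-\phi$ is a ground state whenever $\phi$ is. This contradiction proves the claim.

\emph{Step 3: symmetric orbits.} Let $\alpha\in I$. After time $T$, as long as $\Delta\le0$, the modulus $|B|$ decreases and the orbit stays in $\cU$. The orbit does leave $\cU$, so $\Delta$ has a first zero $t(\alpha)>T$. This zero is simple, so $t(\alpha)$ is continuous. Moreover $t(\alpha)\to\infty$ as $\alpha\to\alpha_0$. By Lemma \ref{lem:cone}(iii), a continuous branch of $\arg B(t(\alpha))$ tends to $+\infty$.

At $t(\alpha)$ we have $|A|=|B|$, and \eqref{first} gives $|\im(AB)|=ab\phi^4\le\vartheta|AB|<|AB|$. So $AB$ avoids the imaginary axis, and its argument stays bounded. Therefore
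\[
\arg(A/B)=\arg(AB)-2\arg B\longrightarrow-\infty ,
\]
and $A=B$ at $t(\alpha_k)$ for a sequence $\alpha_k\to\alpha_0$. By \eqref{coords}, $\phi'=\phi'''=0$ there. Thus $\phi_{\alpha_k}$ is even about $t(\alpha_k)$ and is a solitary wave. It satisfies $|\phi|<\eta$ on $[T,2t(\alpha_k)-T]$, and by \eqref{amp} and symmetry it exceeds $\eta$ on both sides of this interval. These waves have gaps whose lengths tend to infinity.
\end{proof}

\section{Spectrum of multi-pulse solitary waves}\label{sec:spec}

The proofs of the three theorems in this section are given in Section \ref{sec:proofs}.

\begin{theorem}\label{th:main}
Let $|\sigma|<1$, let $g$ satisfy \eqref{G}, and let $K>0$. There are $\eta\in(0,\eta_1]$, $\ell>0$ and $c_0>0$, depending only on $\sigma$, $g$ and $K$, with the following property. If $\phi$ is a solitary wave with $\|\phi\|_\infty\le K$, and $I_1,\dots,I_m$ are distinct $(\eta,\ell)$-gaps of $\phi$ with $m\ge1$, then:
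\begin{enumerate}
\item[(i)] $n(L_+)\ge n_0(L_-)+m$, and $JL$ has at least $m$ positive eigenvalues;
\item[(ii)] $JL$ has a real eigenvalue
\[
\lambda\ge\frac{c_0}{\|\phi\|_2}\,\max_j\,\inf_{x\in I_j}|\Phi(x)| .
\]
\end{enumerate}
For the cubic equation one may take $K=\sqrt2$, so the constants depend only on $\sigma$.
\end{theorem}

\begin{corollary}\label{cor:multi}
Let $\phi^{(1)},\dots,\phi^{(n)}$, $n\ge2$, be any solitary waves. Let $\phi_k$ be solitary waves with
\[
\Big\|\phi_k-\sum_{j=1}^n\phi^{(j)}(\cdot-y_{j,k})\Big\|_\infty\to0,\qquad y_{j+1,k}-y_{j,k}\to\infty .
\]
Then for large $k$ the linearization at $\phi_k$ has at least $n-1$ positive eigenvalues.
\end{corollary}

Indeed, the $\phi_k$ are uniformly bounded, and by \eqref{amp} they have $n-1$ gaps for large $k$. Taking $\phi^{(j)}=\pm\phi$ gives the instability conclusion of \cite[Corollary 1]{PA} without Hypotheses 1--4 of that paper. For a double pulse with spacing $2X$, the bound in (ii) has order $e^{-aX}$. This is the order of the eigenvalue computed in \cite[Corollary 2]{PA}.

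Theorem \ref{th:main} is derived from a criterion that contains no unspecified constants. Call a zero $x_j$ of $\phi$ \emph{regular} if $A_j=A(x_j)$ and $B_j=B(x_j)$ are both nonzero. For a regular zero put
\[
\varrho_j=\frac{|A_j|}{|B_j|},\qquad
k_j(x)=e^{-a|x-x_j|}\times\begin{cases}\varrho_j^{1/2},&x<x_j,\\ \varrho_j^{-1/2},&x>x_j.\end{cases}
\]

\begin{theorem}\label{th:crit}
Let $x_1<\dots<x_m$ be regular zeros of a solitary wave $\phi$. Let $\Gamma$ be the symmetric matrix with entries
\[
\Gamma_{ij}=\frac1{4ab^2}\int_\R Wk_ik_j\,dx+\frac{1-\delta_{ij}}{b}\Big(\frac{\varrho_j}{\varrho_i}\Big)^{1/2}e^{-a(x_j-x_i)},\qquad i\le j .
\]
If the largest eigenvalue of $\Gamma$ is less than $1$, then $n(L_+)\ge n_0(L_-)+m$, and $JL$ has at least $m$ positive eigenvalues.
\end{theorem}

At a simple zero, solving \eqref{coords} and \eqref{first} gives
\[
A=(\phi''+2a\phi')\Big(ib-\frac{\phi''}{2\phi'}\Big),\qquad B=(\phi''-2a\phi')\Big(ib+\frac{\phi''}{2\phi'}\Big).
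\]
The case $m=1$ therefore takes the following form.

\begin{corollary}\label{cor:one}
Let $g(s)=s$. Let $x_0$ be a simple zero of a solitary wave $\phi$ at which $|\phi''|\ne2a|\phi'|$, and let $\varrho=|\phi''+2a\phi'|/|\phi''-2a\phi'|$ at $x_0$. If
\[
\varrho\int_{-\infty}^{x_0}\phi^2e^{-2a|x-x_0|}\,dx+\frac1\varrho\int_{x_0}^\infty\phi^2e^{-2a|x-x_0|}\,dx<\frac83ab^2,
\]
then $JL$ has a positive eigenvalue.
\end{corollary}

For an odd wave, $A(0)=-B(0)\neq0$, so the origin is a regular zero with $\varrho=1$. For example, every odd pure-quartic solitary wave ($\sigma=0$) with $\int\phi^2e^{-\sqrt2|x|}dx<2\sqrt2/3$ is unstable.

In all of these cases the instability is also nonlinear.

\begin{theorem}\label{th:nonlin}
Let $\phi$ be a solitary wave for which $JL$ has a positive eigenvalue. Then there is $\varepsilon_0>0$ with the following property. There are initial data arbitrarily close to $\phi$ in $H^4$ whose solutions of \eqref{NLS} exist up to a time $T$ at which
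\[
\inf_{\theta,y\in\R}\|\psi(\cdot,T)-e^{i\theta}\phi(\cdot-y)\|_2\ge\varepsilon_0 .
\]
\end{theorem}

\section{Conclusions and future directions}\label{sec:concl}

Well-separated real multi-pulses are spectrally and orbitally unstable in the whole range $|\sigma|<1$, including positive $\beta_2$. The spectral properties of the individual pulses play no role. By Theorem \ref{th:exist}, the cubic equation has infinitely many such waves for every $\sigma$ in this range.

The results have limits. They give lower bounds for the number and size of the unstable eigenvalues, and they do not reproduce the leading-order eigenvalue formulas that \cite{PA} obtains under its hypotheses. Existence without transversality is proved here only for double pulses. Nothing is claimed about closely packed waves that fail the test of Theorem \ref{th:crit}, or about profiles that are not real. It would be interesting to know whether, for $0<\sigma<1$, ground states are the only spectrally stable real solitary waves of the cubic equation.

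\section{Proof of instability results}\label{sec:proofs}

\subsection{Two counting lemmas}

Let $\cD=\{f\in H^4(\R):L_-f\in R^{1/2}L^2(\R)\}$, with real-valued functions. If $f\in\cD$, then $L_\tau f\in R^{1/2}L^2$ for every $\tau$. Since $R>0$ almost everywhere, for $0\le\tau_1<\tau_2\le1$ we may define
\[
\cB_{\tau_1,\tau_2}(f,\tilde f)=\int_\R\frac{(L_{\tau_1}f)(L_{\tau_2}\tilde f)}{R}\,dx,\qquad f,\tilde f\in\cD .
\]

\begin{lemma}\label{lem:temple}
The form $\cB_{\tau_1,\tau_2}$ is symmetric. If it is negative definite on a subspace of dimension $m$, then $n(L_{\tau_2})\ge n_0(L_{\tau_1})+m$.
\end{lemma}

\begin{proof}
By \eqref{comp}, $H=L_-+cR\ge P\ge p_0$. The operator $\cK=R^{1/2}H^{-1}R^{1/2}$ is compact and self-adjoint. We have $L_\tau=H-(c+\tau)R$, and $\cK$ has the same nonzero eigenvalues as $H^{-1/2}RH^{-1/2}$. Hence $n(L_\tau)$ is the number of eigenvalues of $\cK$ greater than $1/(c+\tau)$, and $n_0(L_\tau)$ is the number that are at least $1/(c+\tau)$.

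For $f\in\cD$ write $Hf=R^{1/2}y$ with $y\in L^2$. Then $R^{1/2}f=\cK y$, so $L_\tau f=R^{1/2}(1-(c+\tau)\cK)y$. Therefore
\[
\cB_{\tau_1,\tau_2}(f,\tilde f)=\big\langle(1-(c+\tau_1)\cK)(1-(c+\tau_2)\cK)y,\tilde y\big\rangle .
\]
This is symmetric. Its negative index is at most the number of eigenvalues of $\cK$ strictly between $1/(c+\tau_2)$ and $1/(c+\tau_1)$, which is $n(L_{\tau_2})-n_0(L_{\tau_1})$.
\end{proof}

The case $s=t=0$ of the next lemma is a form of the Grillakis--Jones inequality \cite{Grillakis,Jones}. We include a proof because we need the shifts and allow arbitrary kernels.

\begin{lemma}\label{lem:GJ}
Let $s\ge0$, $0\le t<p_0$ and $m\ge1$. If $n(L_++s)\ge n_0(L_--t)+m$, then $JL$ has at least $m$ real eigenvalues greater than $\sqrt{st}$.
\end{lemma}

\begin{proof}
Let $X=(\ker L_-)^\perp$, let $\Pi$ be the orthogonal projection onto $X$, and let $M$ be the bounded inverse of $L_-$ on $X$. For $\lambda\ge0$ consider the self-adjoint operator
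\[
T_\lambda=\Pi L_+\Pi+\lambda^2M
\]
on $X$. Its min-max values $\nu_1(\lambda)\le\nu_2(\lambda)\le\cdots$ are continuous in $\lambda$. On a subspace of finite codimension we have both $M\ge0$ and $L_+\ge p_0/2$. Hence any min-max value below $p_0/2$ is an eigenvalue.

Put $n=n(L_-)$. The positive spectral subspace of $L_-$ has codimension $n$ in $X$. On it, $L_-+\lambda^2M\ge2\lambda$, so
\[
\langle T_\lambda v,v\rangle\ge(2\lambda-\|R\|_\infty)\|v\|_2^2 .
\]
Thus $\nu_{n+1}(\lambda)>0$ for large $\lambda$.

Let $Y$ be the negative spectral subspace of $L_++s$, and let $Z$ be the spectral subspace of $L_-$ for $[0,t]$. Since $\dim Z=n_0(L_--t)-n$, the space $Y\cap Z^\perp\subset X$ has dimension at least $n+m$. Put $\lambda_0=\sqrt{st}$. If $t>0$, then $\langle Mv,v\rangle\le\|v\|_2^2/t$ on $Z^\perp$. If $t=0$, then $\lambda_0=0$. In both cases
\[
\langle T_{\lambda_0}v,v\rangle\le\langle(L_++s)v,v\rangle<0\qquad\text{for }0\ne v\in Y\cap Z^\perp .
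\]
So $\nu_{n+m}(\lambda_0)<0$. Each of $\nu_{n+1},\dots,\nu_{n+m}$ therefore vanishes at some $\lambda>\lambda_0$, and
\[
\sum_{\lambda>\lambda_0}\dim\ker T_\lambda\ge m .
\]

If $T_\lambda v=0$, then $L_+v+\lambda^2Mv=k$ for some $k\in\ker L_-$. The function $\tilde v=\lambda Mv-k/\lambda$ satisfies $L_-\tilde v=\lambda v$ and $L_+v=-\lambda\tilde v$. Thus $v\mapsto(v,\tilde v)$ maps $\ker T_\lambda$ injectively into $\ker(JL-\lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:crit}}\label{sec:critproof}

By \eqref{first}, $AB$ is real at every zero of $\phi$. Hence
\[
F_j=\frac{A_jB_j}{4a}
\]
is real and nonzero. Let $\chi_j$ be the indicator function of $(-\infty,x_j)$, and set
\[
h_j=P^{-1}\big(\chi_jN(\phi)\big),\qquad e_j=\chi_j\phi-h_j .
\]
Since $\phi(x_j)=0$, both $\chi_j\phi$ and $\chi_jN(\phi)$ lie in $H^1$. Therefore $h_j\in H^5$, $e_j\in H^1$, and
\begin{equation}\label{Lh}
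L_-h_j=V_-e_j,\qquad L_+h_j'=V_+e_j' .
\end{equation}
By \eqref{comp}, $h_j$ and $h_j'$ belong to $\cD$.

For $x<x_j$ we have $e_j=G*((1-\chi_j)N(\phi))$, and for $x>x_j$ we have $e_j=-G*(\chi_jN(\phi))$. By \eqref{ABint},
\begin{equation}\label{e}
4ab\,e_j(x)=\begin{cases}\im\big(\bar\mu A_je^{\mu(x-x_j)}\big),&x<x_j,\\[2pt] -\im\big(\bar\mu B_je^{-\mu(x-x_j)}\big),&x>x_j.\end{cases}
\end{equation}
For $i\le j$, equations \eqref{ABint} and \eqref{e} give
\begin{align}
E^-_{ij}&:=\int_{-\infty}^{x_i}V_-\phi\,e_j\,dx=\frac1{4ab}\im\big(\bar\mu A_jB_ie^{-\mu(x_j-x_i)}\big),\label{Em}\\
E^+_{ij}&:=\int_{-\infty}^{x_i}V_+\phi'e_j'\,dx=-\int_{-\infty}^{x_i}N(\phi)e_j''\,dx=-\frac1{4ab}\im\big(\mu A_jB_ie^{-\mu(x_j-x_i)}\big).\label{Ep}
\end{align}
The integration by parts has no boundary term because $\phi(x_i)=0$. Since $A_jB_j$ is real and $\im\bar\mu=-\im\mu=b$, we obtain the key identity
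\begin{equation}\label{key}
E^-_{jj}=E^+_{jj}=F_j .
\end{equation}

Write $\cB=\cB_{0,1}$. Since $L_+=L_--R$,
\[
\cB(f,\tilde f)=\int\frac{(L_-f)(L_-\tilde f)}R-\langle L_-f,\tilde f\rangle=\int\frac{(L_+f)(L_+\tilde f)}R+\langle L_+f,\tilde f\rangle .
\]
Insert \eqref{Lh}, together with $h_i=\chi_i\phi-e_i$ and $h_i'=\chi_i\phi'-e_i'$, and use
\[
V_-^2/R+V_-=V_+^2/R-V_+=W .
\]
For $i\le j$ this gives
\begin{equation}\label{B}
\cB(h_j,h_i)=\int We_ie_j-E^-_{ij},\qquad \cB(h_j',h_i')=\int We_i'e_j'+E^+_{ij}.
\end{equation}
Directly from the definition, $\cB(h_i,h_j')=\int We_ie_j'$ for all $i$ and $j$.

By \eqref{key}, the terms $-E^-_{jj}$ and $+E^+_{jj}$ in \eqref{B} have opposite signs. We choose the negative one by setting
\[
(f_j,d_j)=|F_j|^{-1/2}\times\begin{cases}(h_j,e_j),&F_j>0,\\ (h_j',e_j'),&F_j<0.\end{cases}
\]
Then
\[
\cB(f_i,f_j)=-\delta_{ij}+\int Wd_id_j+\epsilon_{ij},
\]
where $\epsilon_{ij}=\epsilon_{ji}$ vanishes if $i=j$ or $F_iF_j<0$. For $i<j$, \eqref{Em} and \eqref{Ep} give
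\[
|\epsilon_{ij}|\le\frac{|A_j||B_i|e^{-a(x_j-x_i)}}{4ab|F_iF_j|^{1/2}}=\frac1b\Big(\frac{\varrho_j}{\varrho_i}\Big)^{1/2}e^{-a(x_j-x_i)} .
\]
Since $|\mu|=1$, \eqref{e} also gives
\begin{equation}\label{d}
|d_j|\le\frac{k_j}{2b\sqrt a} .
\end{equation}
For $f=\sum\xi_jf_j$ with $0\ne\xi\in\R^m$, it follows that
\[
\cB(f,f)\le-\sum_j\xi_j^2+\sum_{i,j}\Gamma_{ij}|\xi_i||\xi_j|<0 .
\]
So $\cB$ is negative definite on a subspace of dimension $m$. Lemma \ref{lem:temple} gives $n(L_+)\ge n_0(L_-)+m$, and Lemma \ref{lem:GJ} with $s=t=0$ completes the proof.\qed

\subsection{Proof of Theorem \ref{th:main}}

Put $\ell_0=4\pi/b$ and $\varrho_*=2e^{3a\ell_0}$. Take $\eta\le\eta_1$ so small that $\vartheta=g(\eta^2)/(4ab)$ satisfies
\begin{equation}\label{small}
8\vartheta\ell_0e^{3a\ell_0}\le1 .
\end{equation}
We will impose one more smallness condition on $\eta$, and then take $\ell$ large. Constants denoted by $C$ depend only on $\sigma$, $g$, $K$ and $\eta$.

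\emph{Step 1: each gap contains a balance point far from its ends.} Let $(p,q)$ be a gap. By \eqref{ABint}, $|A|,|B|\le C_K:=N(K)/a$ on $\R$. At $p$ and $q$ we have $|\phi|=\eta$, and so $\max(|A|,|B|)\ge2ab\eta$.

If $\Delta(p)\ge0$, then Lemma \ref{lem:cone} gives $|A(q)|\ge2ab\eta e^{a\ell/2}$, which exceeds $C_K$ for large $\ell$. So $\Delta(p)<0$, and in the same way $\Delta(q)>0$. Let $x_*$ be the unique zero of $\Delta$ in $(p,q)$, and put $\rho=|A(x_*)|=|B(x_*)|>0$. By Lemma \ref{lem:cone},
\[
\rho e^{a(q-x_*)/2}\le|A(q)|\le\rho e^{3a(q-x_*)/2},\qquad \rho e^{a(x_*-p)/2}\le|B(p)|\le\rho e^{3a(x_*-p)/2}.
\]
One of $q-x_*$ and $x_*-p$ is at least $\ell/2$, so the lower bounds give $\rho\le C_Ke^{-a\ell/4}$. Since $|A(q)|,|B(p)|\ge2ab\eta$, the upper bounds then give
\[
\min(q-x_*,\,x_*-p)\ge\ell/6-C .
\]

\emph{Step 2: there is a regular zero near the balance point.} For large $\ell$, the interval $(x_*,x_*+\ell_0]$ lies in the gap. On it $|B|<|A|$, and $\arg A$ decreases by at least $2\pi$. So it contains a point where $\bar\mu A=i|A|$ and a point where $\bar\mu A=-i|A|$. By \eqref{coords}, $\phi$ has opposite signs at these points. Let $x_0$ be a zero between them.

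On the same interval $|A|\le\rho e^{3a\ell_0/2}$, and hence
\[
|(AB)'|=|N(\phi)||A-B|\le4\vartheta\rho^2e^{3a\ell_0}.
\]
By \eqref{small}, $|AB|\ge\rho^2/2$ at $x_0$. Thus $x_0$ is regular, and its quantities $\varrho=|A|^2/|AB|$ and $F=AB/(4a)$ satisfy
\begin{equation}\label{Fbound}
1\le\varrho\le\varrho_*,\qquad |F|^{1/2}\ge\frac{\rho}{\sqrt{8a}}\ge C^{-1}\inf_{(p,q)}|\Phi| .
\end{equation}
Its distance from $p$ and $q$ is at least $D:=\ell/6-C-\ell_0$.

\emph{Step 3: proof of (i).} Choose such a zero in each gap, and label them $x_1<\dots<x_m$. Then $|x_i-x_j|\ge2D|i-j|$ and $k_j\le\varrho_*^{1/2}e^{-a|x-x_j|}$. Once $e^{-2aD}\le1/2$, we have $\sum_ik_i\le4\varrho_*^{1/2}$ on $\R$. Also $W\le w(\eta)$ within distance $D$ of $x_j$, and $W\le w(K)$ everywhere. Hence
\[
\sum_i\Gamma_{ij}\le\frac{2\varrho_*}{a^2b^2}\Big(w(\eta)+w(K)e^{-aD}\Big)+\frac{4\varrho_*^{1/2}}be^{-2aD}.
\]
The right side does not depend on $m$, and $\varrho_*$ does not depend on $\eta$ or $\ell$. Choosing first $\eta$ small and then $\ell$ large, we arrange that
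\begin{equation}\label{rows}
\sum_i\Gamma_{ij}\le\frac1{5(1+c)}\qquad\text{for every }j ,
\end{equation}
with $c$ as in \eqref{comp}. The entries of $\Gamma$ are nonnegative, so its eigenvalues are less than $1$. Theorem \ref{th:crit} gives (i).

\emph{Step 4: proof of (ii).} Fix $j$, and write $f$, $d$, $F$ for $f_j$, $d_j$, $F_j$ from Section \ref{sec:critproof}. By \eqref{d} and \eqref{rows}, $\int Wd^2\le1/(5(1+c))$. Since $G,G'\in L^1$, we have $\int Rf^2\le C\|\phi\|_2^2/|F|$. By \eqref{ABint} and the Cauchy--Schwarz inequality, $|F|\le C\|\phi\|_2^2$. So there is $c_1>0$, depending only on $\sigma$, $g$, $K$ and $\eta$, such that
\[
\tau:=\frac{c_1|F|}{\|\phi\|_2^2}\le\frac14,\qquad \tau\int Rf^2\le\frac13 .
\]

If $F>0$, then \eqref{Lh} and \eqref{key} give
\[
\int\frac{(L_-f)^2}R=\int\frac{V_-^2d^2}R\le\frac15,\qquad \langle L_-f,f\rangle=1-\int V_-d^2\ge\frac45 .
\]
Therefore
\[
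\cB_{\tau,1/2}(f,f)=\int\frac{(L_-f)^2}R-\Big(\tau+\frac12\Big)\langle L_-f,f\rangle+\frac\tau2\int Rf^2\le\frac15-\frac25+\frac16<0 .
\]
If $F<0$, we use $V_+^2/R\le(1+c)W$ and $\langle L_+f,f\rangle=-1-\int V_+d^2$ to get
\[
\cB_{1/2,1-\tau}(f,f)=\int\frac{(L_+f)^2}R+\Big(\tau+\frac12\Big)\langle L_+f,f\rangle+\frac\tau2\int Rf^2\le\frac15-\frac12+\frac16<0 .
\]
In either case, Lemma \ref{lem:temple} provides $\tau_1<\tau_2$ with
\begin{equation}\label{shift}
n(L_{\tau_2})\ge n_0(L_{\tau_1})+1,\qquad \tau_1(1-\tau_2)=\tau/2 .
\end{equation}

It remains to replace the shifts by multiples of $R$ with shifts by constants. Put $\kappa=p_0/(2(1+c))$. Suppose that $\langle L_{\tau'}v,v\rangle\le\frac12p_0\|v\|_2^2$ for some $\tau'\in[0,1]$. Then $\int V_+v^2\ge\frac12p_0\|v\|_2^2$, and since $V_+\le(1+c)R$, we obtain $\int Rv^2\ge\kappa\|v\|_2^2$. With $t=\kappa\tau_1$ and $s=\kappa(1-\tau_2)$, this yields
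\begin{align*}
\langle(L_--t)v,v\rangle\le0&\ \Longrightarrow\ \langle L_{\tau_1}v,v\rangle\le0,\\
\langle L_{\tau_2}v,v\rangle<0&\ \Longrightarrow\ \langle(L_++s)v,v\rangle<0 .
\end{align*}
By \eqref{shift}, $n(L_++s)\ge n_0(L_--t)+1$. Lemma \ref{lem:GJ} gives a real eigenvalue greater than
\[
\sqrt{st}=\kappa\sqrt{c_1/2}\;\frac{|F|^{1/2}}{\|\phi\|_2}.
\]
Together with \eqref{Fbound}, this proves (ii).\qed

\subsection{Proof of Theorem \ref{th:nonlin}}

We follow the usual passage from linear to nonlinear instability \cite{GSS,GO}. Write $JL=JP+\mathcal V$, where $JP$ is skew-adjoint on $L^2(\R;\C^2)$ and $\mathcal V$ is multiplication by a matrix function in $L^2\cap L^\infty$. For $\re\zeta>0$, the Hilbert--Schmidt norm satisfies
\[
\|\mathcal V(JP-\zeta)^{-1}\|_{HS}^2\le C\sum_\pm\int_\R\frac{dk}{|\zeta\pm i(k^4-2\sigma k^2+1)|^2}.
\]
For each $\varepsilon>0$, the right side tends to $0$ as $|\zeta|\to\infty$ in $\{\re\zeta\ge\varepsilon\}$. By the analytic Fredholm theorem, the spectrum of $JL$ in such a half-plane consists of finitely many eigenvalues. Let $\zeta_0=\Lambda+i\nu$ be an eigenvalue with the largest real part, so $\Lambda>0$. The resolvent is uniformly bounded on $\{\re\zeta\ge3\Lambda/2\}$.

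By the Gearhart--Pr\"uss theorem \cite{Pruss}, a $C_0$-semigroup on a Hilbert space is exponentially stable if the resolvent of its generator is bounded on the open right half-plane. Applied to $JL-3\Lambda/2$, it gives
\[
\|e^{tJL}\|\le Ce^{3\Lambda t/2}\qquad(t\ge0)
\]
on $L^2$. The same bound holds on $H^4$, whose norm is equivalent to the graph norm of $JL$.

Since $g$ is smooth, \eqref{NLS} is locally well-posed in $H^4$. The real and imaginary parts $v$ of $\psi-\phi$ solve $v_t=JLv+\mathcal N(v)$, where $\|\mathcal N(v)\|_{H^4}\le C\|v\|_{H^4}^2$ for $\|v\|_{H^4}\le1$. Let $\xi$ be an eigenfunction for $\zeta_0$, chosen real if $\nu=0$. Then $\re\xi\notin\ker JL$.

Fix a small $\varepsilon>0$. Take $T$ large with $\nu T\in2\pi\mathbb Z$, and let $v(0)=\delta\re\xi$ with $\delta=\varepsilon e^{-\Lambda T}$. As long as $\|v(t)\|_{H^4}\le2\delta e^{\Lambda t}\|\xi\|_{H^4}$ and $t\le T$, Duhamel's formula gives
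\[
\|v(t)-\delta\re(e^{\zeta_0t}\xi)\|_{H^4}\le C\int_0^te^{3\Lambda(t-s)/2}\delta^2e^{2\Lambda s}\,ds\le C\delta^2e^{2\Lambda t}.
\]
If $\varepsilon$ is small, independently of $T$, a continuity argument shows that this holds on all of $[0,T]$. Thus $v(T)=\varepsilon\re\xi+O(\varepsilon^2)$.

Suppose that $e^{i\theta}\phi(\cdot-y)$, with $|\theta|\le\pi$, is within $O(\varepsilon)$ of $\phi$ in $L^2$. Since $\phi$ is localized and $i\phi$, $\phi'$ are linearly independent over $\R$, we have $|\theta|+|y|=O(\varepsilon)$. Hence
\[
e^{i\theta}\phi(\cdot-y)-\phi=i\theta\phi-y\phi'+O(\varepsilon^2).
\]
The linear term lies in $\ker JL$. So the distance from $\psi(\cdot,T)$ to the orbit of $\phi$ is at least
\[
\varepsilon\operatorname{dist}_{L^2}(\re\xi,\ker JL)-C\varepsilon^2 .
\]
This is a positive number $\varepsilon_0$ once $\varepsilon$ is small. Letting $T\to\infty$ makes the initial perturbation arbitrarily small.\qed

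\end{document}
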